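# The saturation field and the bubble lattice in thin ferromagnetic films with perpendicular anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an ultrathin ferromagnetic film in a perpendicular applied field, in the critical regime where the wall energy and the stray field energy cancel to leading order. For the renormalized energy $E$ of a reversed domain $A\subset\mathbb R^2$ with perimeter $P(A)$ we prove
$$E(A)\ \ge\ -P(A)\ln\frac{2e|A|}{P(A)},$$
with equality only for disks. This gives the exact field at which the uniform state stops being the ground state. Just below this field, ground states consist of nearly circular bubbles of a definite radius. Using the universal optimality of the triangular lattice, we show that the bubbles are locally arranged on this lattice and that the magnetization approaches saturation with exponent $2/3$. We transfer these results to the reduced micromagnetic energy.

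## 1. Introduction and statement of main results

Thin films with a perpendicular easy axis form stripe domains in weak fields. In stronger fields they form a lattice of circular bubbles, and above a saturation field they are uniformly magnetized. The classical theory of this sequence compares the energies of prescribed patterns [Th, CL, NV]. Here we derive the transition from the uniform state to the bubble lattice by minimizing over all configurations.

In zero field, Knüpfer, Muratov and Nolte [KMN] found the scaling of the ground state energy. Brietzke and Knüpfer [BK] studied the onset of domain formation in the critical regime and located it up to constants. We use the reduced energy of [BK] and add a field $H\ge0$:
$$
F_{\varepsilon,H}[m]=|\ln\varepsilon|\int_{\mathbb R^2}\Big(\frac\varepsilon2|\nabla m|^2+\frac{1-m_3^2}{2\varepsilon}\Big)-\frac18\iint\frac{|m_3(x)-m_3(y)|^2}{|x-y|^3}+H\int_{\mathbb R^2}(1-m_3).\tag{1.1}
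$$
The parameter $\varepsilon$ is the ratio of wall width to domain size. We consider an extended film which is saturated outside a bounded open set $\Omega$. Thus the admissible maps $m:\mathbb R^2\to\mathbb S^2$ satisfy $m-e_3\in H^1(\mathbb R^2)$ and $m=e_3$ outside $\Omega$.

As $\varepsilon\to0$, a configuration is described by the set $A$ on which $m=-e_3$. For $A$ of finite area and perimeter let
$$
N_\delta(A)=\frac12\int_A\int_{A^c}\frac{\chi_{\{|x-y|>\delta\}}}{|x-y|^3},\qquad E(A)=\lim_{\delta\to0}\Big(P(A)\ln\frac4{e\delta}-N_\delta(A)\Big),\tag{1.2}
$$
and put $E_h(A)=E(A)+h|A|$. The constant $4/e$ only fixes the unit of length. Up to normalization, $E$ is the critical $\Gamma$-limit found by Muratov and Simon [MS].

**Theorem 1.1 (Saturation field).** *Every set $A\subset\mathbb R^2$ of finite perimeter with $0<|A|<\infty$ satisfies*
$$E(A)\ \ge\ -P(A)\ln\frac{2e|A|}{P(A)},\tag{1.3}$$
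*with equality if and only if $A$ is a disk. In particular:*

1. *For $h>2$, the empty set is the only minimizer of $E_h$.*
2. *For $h=2$, the minimizers are the empty set and the disks of radius $1$.*
3. *For $h<2$, the empty set is not a minimizer.*

Thus the unit disk has the least energy per area among all sets. The margin is small, since long straight strips become favorable at $h=e^2/4\approx1.85$.

To describe the ground states below saturation, let $\Lambda$ be the triangular lattice of density one and let $\zeta=\sum_{z\in\Lambda\setminus\{0\}}|z|^{-3}\approx8.89$.

**Theorem 1.2 (Bubble lattice).** *Let $\Omega$ be bounded, open and convex. Let $h_n=2-\alpha_n$ with $\alpha_n\downarrow0$, and let $\Omega_n=L_n\Omega$ with $L_n\alpha_n^{1/3}\to\infty$. Put $\varrho_n=\big(\frac{4\alpha_n}{5\pi\zeta}\big)^{2/3}$.*

1. *(Ground state energy) We have*
$$\min_{A\subset\Omega_n}E_{h_n}(A)=-\Big(\frac{3\pi}5+o(1)\Big)\alpha_n\varrho_n|\Omega_n|.\tag{1.4}$$
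2. *(Lattice) Suppose that the energies of $A_n\subset\Omega_n$ have the asymptotics (1.4). Then there are finite sets $X_n\subset\Omega_n$ with*
$$\#X_n=(1+o(1))\varrho_n|\Omega_n|,\qquad\Big|A_n\triangle\bigcup_{x\in X_n}B_1(x)\Big|=o(\#X_n),$$
*such that $X_n/L_n$ becomes equidistributed in $\Omega$. For any $R,\tau>0$ and all but $o(\#X_n)$ points $x\in X_n$, the set $\varrho_n^{1/2}(X_n-x)$ is $\tau$-close in $B_R$ to a rotated copy of $\Lambda$.*
3. *(Shape) For large $n$, every component of a minimizer has its outer boundary within distance $C\alpha_n^{1/2}$ of a unit circle. Its holes, if any, have total perimeter at most $C\alpha_n$. Distinct components have distance at least $c\alpha_n^{-1/3}$.*

Two sets are called $\tau$-close in $B_R$ if each point of either set which lies in $B_R$ is within distance $\tau$ of the other set. By statement 2, the reversed area fraction is asymptotic to $\pi\varrho_n$, which is proportional to $(2-h_n)^{2/3}$.

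Statements 1 and 2 use the universal optimality of $\Lambda$, conjectured by Cohn and Kumar [CK] and proved in the recent preprint [OA]. Theorem 1.1 and statement 3 do not depend on it.

For the energy (1.1) we set, with Euler's constant $\gamma_E$,
$$R_s=\frac\pi8e^{2-\gamma_E}\approx1.629,\qquad H_s=\frac2{R_s}\approx1.228 .$$

**Theorem 1.3 (Onset of domain formation in a field).**

1. *If $H>H_s$, then for small $\varepsilon$ the only minimizer of $F_{\varepsilon,H}$ is $m\equiv e_3$.*
2. *If $H<H_s$ and $\Omega$ contains a closed disk of radius $R_s$, then for small $\varepsilon$ the state $m\equiv e_3$ is not a minimizer.*
3. *In the setting of Theorem 1.2, take the domain $R_s\Omega_n$ and the field $h_n/R_s$. Then the upper and lower limits of $\frac1{2R_s}\min F_{\varepsilon,h_n/R_s}$ as $\varepsilon\to0$ both have the asymptotics (1.4). Minimizers converge in $L^1_{\rm loc}$ along subsequences to $(1-2\chi_{R_sA_n})e_3$, and the sets $A_n$ satisfy the conclusions of statement 2 of Theorem 1.2.*

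We do not address the passage from bubbles to stripes at lower fields, nor exact periodicity at a fixed field.

Several recent results are related. Frank and Ivanisvili [FI] and Lin, Yang, Yang, Yuan and Zhang [LY] proved that disks maximize the fractional perimeter at fixed perimeter. The counterpart of this for $E$ is $E(A)\ge-P(A)\ln(eP(A)/2\pi)$. It follows from (1.3) and the isoperimetric inequality, but by itself gives no finite saturation field. Chodosh and Gianocca [CG] showed that balls minimize the energy per volume in the liquid drop model, and the planar model with kernel $|x-y|^{-1}$ is treated in [G2]. In those problems the kernel is locally integrable, whereas ours has the scaling of the perimeter. Reggiani [Re] proved the optimality of lamellae for Ohta–Kawasaki and Yukawa energies at zero preferred composition. The optimal period among stripe patterns in ultrathin films is computed in [BSM].

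To prove (1.3) we write the stray field energy as an integral of screened energies. We bound these with test functions that depend on the distance to a curve, as in the method of parallel curves of Payne and Weinberger [PW]. If the curve is $\partial A$, the bound fails near the disk: it produces the coefficient $3\pi^2/32\approx0.925$ where $1$ is needed. The main new step is to use a different curve for each screening length, obtained by damping the non-circular modes in Hurwitz's Fourier expansion of $\partial A$ [Hu]. This curve may intersect itself, and we control the resulting regions through its winding number.

**Structure of paper.** Section 2 contains representations of the energy and the radial profiles. Theorem 1.1 is proved in Section 3, Theorem 1.2 in Section 4 and Theorem 1.3 in Section 5.

**Notation.** Sets are identified up to null sets. We write $I(A,B)=\int_A\int_B|x-y|^{-3}$. A *Jordan domain* is the interior of a rectifiable Jordan curve. The isoperimetric deficit is $\eta(A)=1-4\pi|A|/P(A)^2$. The functions $I_\nu,K_\nu$ are the modified Bessel functions, and $q(x)=xK_1(x)$ with $q(0)=1$.

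## 2. Representation of the energy

Let $D(r)$ be the average of $|A\triangle(A+z)|$ over $|z|=r$. Then $D(r)\le\min\{2|A|,\frac2\pi P(A)r\}$, and $D(r)/r\to\frac2\pi P(A)$ as $r\to0$ [Da]. Moreover,
$$N_\delta(A)=\frac\pi2\int_\delta^\infty D(r)\,r^{-2}\,dr .$$
Hence the expression under the limit in (1.2) increases as $\delta\downarrow0$. It follows that $E$ is lower semicontinuous in $L^1$ and that $E(A)\ge P(A)\ln\frac4e-\pi|A|$. In particular, $E_h$ has minimizers in bounded domains.

For the unit disk, $D'(r)=2\sqrt{4-r^2}$ on $(0,2)$, which gives $N_\delta(B_1)=2\pi\ln\frac4\delta+o(1)$. By scaling,
$$E(\lambda A)=\lambda\big(E(A)-P(A)\ln\lambda\big),\qquad E(B_R)=-2\pi R\ln(eR).\tag{2.1}$$

By [ACMM], $A$ is a countable disjoint union of indecomposable components $A_j$ whose perimeters add. An indecomposable set has the form $\hat A\setminus\bigcup_iO_i$, where $\hat A$ and the disjoint holes $O_i\subset\hat A$ are Jordan domains, and again the perimeters add. Expanding $N_\delta$ and using monotone convergence, we obtain
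$$E(A)=\sum_jE(A_j)+\sum_{i<j}I(A_i,A_j),\tag{2.2}$$
$$E\Big(\hat A\setminus\bigcup_iO_i\Big)=E(\hat A)+\sum_i\big(E(O_i)+I(O_i,\hat A^c)\big)+\sum_{i<j}I(O_i,O_j).\tag{2.3}$$

For $k>0$ we define the screened energy
$$Y_k(A)=\min_{v\in H^1(\mathbb R^2)}\int k^{-2}|\nabla v|^2+(v-\chi_A)^2=\frac{k^2}2\int_0^\infty K_0(kr)D(r)\,r\,dr.\tag{2.4}$$
The second equality holds because $k^2(k^2-\Delta)^{-1}$ has the kernel $\frac{k^2}{2\pi}K_0(k|x|)$.

**Lemma 2.1 (Screened representation).** *With $C_0=\ln8+\gamma_E-2$,*
$$E(A)=\lim_{M\to\infty}\Big(P(A)(\ln M+C_0-1)-2\int_0^MY_k(A)\,dk\Big).$$

*Proof.* Let $\Upsilon(t)=\frac2\pi\int_0^tx^2K_0(x)\,dx$, so that $\Upsilon(\infty)=1$. Then
$$2\int_0^MY_k\,dk-N_{1/M}=\frac\pi2\int_0^\infty\frac{D(t/M)}{t/M}\big(\Upsilon(t)-\chi_{\{t>1\}}\big)\frac{dt}t .$$
By dominated convergence this tends to $-P(A)\int_0^\infty\Upsilon'(t)\ln t\,dt$. Differentiating $\int_0^\infty x^{s-1}K_0\,dx=2^{s-2}\Gamma(s/2)^2$ at $s=3$ shows that the limit equals $P(A)(\gamma_E+\ln2-2)$. ∎

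**Lemma 2.2 (Parallel curves).** *Consider a rectifiable Jordan curve, or a smooth closed immersed curve with finitely many transversal double points. Let $U$ be a component of its complement, let $\ell$ be the length of $\partial U$, and let $d=\operatorname{dist}(\cdot,\partial U)$. For lower semicontinuous $\omega\ge0$,*
$$\int_U\omega(d)\,dx\le\begin{cases}\int_0^\infty\omega(\tau)(\ell-2\pi\tau)_+\,d\tau&\text{if $U$ is bounded,}\\[2pt]\int_0^\infty\omega(\tau)(\ell+2\pi\tau)\,d\tau&\text{if $U$ is unbounded.}\end{cases}$$

*Proof.* For smooth Jordan curves, the level set $\{d=\tau\}$ has length at most $(\ell-2\pi\tau)_+$, respectively $\ell+2\pi\tau$, for almost every $\tau$ [Sz, Ha]. The claim then follows from the coarea formula. In general $U$ is simply connected on the sphere. We exhaust it by the level curves of a Riemann map, whose lengths tend to $\ell$, and apply Fatou's lemma. ∎

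We next introduce the radial profiles. For $k>0$ and $0\le a<1$ let $\kappa=I_1(ka)/K_1(ka)$ and
$$\phi(t)=\begin{cases}1-kK_1(k)\big(I_0(kt)+\kappa K_0(kt)\big),&a\le t\le1,\\ k\big(I_1(k)-\kappa K_1(k)\big)K_0(kt),&t\ge1,\end{cases}$$
with $\phi(t)=\phi(a)$ for $t<a$. Write $\chi=\chi_{\{t<1\}}$. The function $\phi$ is $C^1$ and nonincreasing. It solves $\phi''+\phi'/t=k^2(\phi-\chi)$ for $t>a$, with $\phi'(a)=0$. We set
$$g=-\phi',\qquad b=\phi(1),\qquad f=g(1),\qquad y=\frac{2f}{k^2},\qquad c=(1-\phi(a))^2=\frac{q(k)^2}{q(ka)^2},$$
$$\omega=k^{-2}g^2+(\phi-\chi)^2-c\chi\ \ge0,\qquad\sigma_{\rm in}=\int_a^1\omega,\qquad\sigma_{\rm out}=\int_1^\infty\omega,\qquad\sigma=\sigma_{\rm in}+\sigma_{\rm out}.$$
A subscript, as in $y_a$, indicates the dependence on $a$.

For $a=0$ the profile is the minimizer in (2.4) for the unit disk, so $Y_k(B_1)=\pi y_0$ with $y_0=2I_1(k)K_1(k)$. Since $D$ is concave for the disk, (2.4), (2.1) and Lemma 2.1 give
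$$y_0\le\min\{1,1/k\},\qquad(ky_0)'\ge0,\qquad\int_0^My_0\,dk=\ln M+C_0+o(1).\tag{2.5}$$

**Lemma 2.3 (Radial profiles).**

1. *We have $\sigma=1-2b-c$ and $2\int_a^\infty\omega\,t\,dt+c(1-a^2)=y$.*
2. *We have $0\le g\le f$, $f_a\le f_0$ and $\sigma_a\le\sigma_0$.*
3. *We have $\partial_ay_a=-2ac_a$ and $\sigma_a=y_a+\frac k2\partial_ky_a-(1-a^2)c_a$.*
4. *If $a\le\frac34$ and $\delta\le\frac1{15}\min\{1,9/k^2\}$, then*
$$\delta b^2\le\sigma_{\rm in},\qquad\delta(b^2+2\sigma)\le\min\{\sigma_{\rm out},\sigma/3\}.$$

*Proof.* Let $p=f/k$ and $\Pi=k^{-2}g^2-(\phi-\chi)^2+c\chi$. Away from $t=1$ we have $\Pi'=-2g^2/(k^2t)$ and $(t\Pi)'=-\omega$. Since $\Pi$ vanishes at $a$ and at infinity,
$$\sigma_{\rm in}=\frac2{k^2}\int_a^1\frac{g^2}t\,dt=(1-b)^2-c-p^2,\qquad\sigma_{\rm out}=\frac2{k^2}\int_1^\infty\frac{g^2}t\,dt=p^2-b^2.\tag{2.6}$$
This gives the first identity in 1. The second follows by testing the equation with $t\phi$.

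On $(a,1)$ we have $tg=k^2\int_a^t(1-\phi(t'))\,t'\,dt'\le\frac12k^2(1-\phi)t^2$. Therefore $g'=k^2(1-\phi)-g/t\ge g/t$, so $g/t$ is nondecreasing there and $g\le ft$. On $(1,\infty)$ the function $g$ decreases. The explicit formulas show that $g_a\le g_0$. Together with (2.6) this proves 2.

For 3, write $y_0-y_a=z=2\kappa K_1(k)^2$ and note that $2b=ky_aK_0(k)/K_1(k)$. The Wronskian relation gives $(I_1/K_1)'(x)=x/q(x)^2$, and hence $\partial_az=2ac$. With the recurrence relations we also get
$$y_0+\tfrac k2y_0'=1-2kI_1(k)K_0(k),\qquad z+\tfrac k2\partial_kz=a^2c-kz\,\frac{K_0(k)}{K_1(k)}.$$
Inserting these into $\sigma=1-2b-c$ proves 3.

For 4, we have $\sigma_{\rm out}\ge\frac2k\int_1^\infty g\phi=b^2/k$. Also $\sigma_{\rm in}\le p^2\le(1+k)\sigma_{\rm out}$, by (2.6) and $g\le ft$. Hence
$$b^2+2\sigma\le(3k+4)\sigma_{\rm out},\qquad b^2+2\sigma\le(k+2)\sigma,$$
which gives the second inequality. On $(a,1)$ we have $g''=k^2g-(g/t)'\le k^2g$. By the maximum principle and the convexity of $\sinh$,
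$$g(t)\ge f\,\frac{\sinh k(t-a)}{\sinh k(1-a)}\ge f\big(1-(k+4)(1-t)\big).$$
Thus $\sigma_{\rm in}\ge\frac{2p^2}{3(k+4)}\ge\delta p^2\ge\delta b^2$. ∎

## 3. Lower bound

We begin with the estimate at a fixed screening length. The parameter $\mu$ measures how strongly the boundary is damped.

**Proposition 3.1 (Screened estimate).** *Let $A$ be a Jordan domain with $P(A)=2\pi$ and $|A|=\pi(1-\eta)$. Let $k>0$, $0<a<1$ and $0\le\mu\le\frac1{10}$. If $\mu>0$, assume that*
$$a\le\tfrac34,\qquad\mu\sqrt{2\eta}<\tfrac1{15}\min\{1,9/k^2\},\qquad\eta+\mu\sqrt{2\eta}<2a-a^2.\tag{3.1}$$
*Then*
$$\tfrac1\pi Y_k(A)\le y_a-c_a(\eta-a^2)-\eta\big((2\mu-\mu^2)\sigma_a-\mu^2f_a\big).$$

*Proof.* By approximation as in Lemma 2.2, we may assume that $\partial A$ is smooth.

*Step 1: The damped curve.* Let $\gamma(s)=\sum_n\gamma_ne^{ins}$ be a positively oriented arclength parametrization of $\partial A$, translated so that $\gamma_0=0$. Then $\sum n^2|\gamma_n|^2=1$ and $\sum n(n-1)|\gamma_n|^2=\eta$. Put $V=\gamma-\gamma_1e^{is}$. Since $n(n-1)\ge2$ for $n\ne0,1$ and $\sum_{n\ne0,1}\frac1{n(n-1)}=2$, we have
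$$\int_0^{2\pi}|V|^2\le\pi\eta,\qquad\|V\|_\infty\le\sqrt{2\eta},\qquad1-2\eta\le|\gamma_1|^2\le1.\tag{3.2}$$

Let $\tilde\gamma=\gamma-\mu V$ and $\delta=\mu\sqrt{2\eta}$. Every curve $\gamma-t\mu V$ with $0\le t\le1$ has speed between $1-2\mu$ and $1$. Let $w$ be the winding number of $\tilde\gamma$, and let $\tilde\ell\le2\pi$ be its length. From $\tilde\ell\le\frac12\int(1+|\tilde\gamma'|^2)$ and the Fourier formula for the signed area we get
$$\tilde\ell-\int w\ \le\ \pi+\pi(1-\mu)^2\eta.\tag{3.3}$$

By Stokes' theorem, for Lipschitz functions $\psi$,
$$\Big|\int(w-\chi_A)\psi\Big|\le\int_0^1\!\!\int_0^{2\pi}|\psi(\gamma-t\mu V)|\,\mu|V|\,ds\,dt.\tag{3.4}$$
In particular $\int|w-\chi_A|\le\pi\delta$. Moreover, each point where $w\ne\chi_A$ is crossed by the homotopy, so it lies within distance $\delta$ of $\tilde\gamma$.

After an arbitrarily small smooth perturbation, $\tilde\gamma$ has only finitely many transversal double points. The inequalities in (3.1) involving $\delta$ are strict and the errors in the estimates above tend to zero, so we suppress this perturbation.

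*Step 2: The test function.* With $d$ the distance to $\tilde\gamma$, let
$$v=\phi(1-d)\ \text{ on }\{w=1\},\qquad v=\phi(1+d)\ \text{ on }\{w=0\},\qquad v=b\ \text{ elsewhere}.$$
Then $v$ is $f$-Lipschitz and equals $b$ on $\tilde\gamma$. By (3.4) and (3.2),
$$2\int(w-\chi_A)(v-b)\le f\mu^2\int_0^{2\pi}|V|^2\le\pi f\mu^2\eta .$$
Inserting $v$ in (2.4) and rearranging, we obtain
$$Y_k(A)\le\int Q\,dx-\sigma\int w+(1-2b)|A|+\pi f\mu^2\eta,\tag{3.5}$$
where $Q=k^{-2}|\nabla v|^2+v^2+2w(b-v)+\sigma w$. Since $\sigma=1-2b-c$, we have
$$Q=\omega(1-d)\ \text{ on }\{w=1\},\qquad Q=\omega(1+d)\ \text{ on }\{w=0\},\qquad Q=b^2+\sigma w\ \text{ elsewhere}.$$

*Step 3: Estimate of $Q$.* We claim that
$$\int Q\,dx\le\sigma\tilde\ell+2\pi\int_a^\infty(t-1)\,\omega(t)\,dt.\tag{3.6}$$
For $\mu=0$ this is immediate from Lemma 2.2. Let $\mu>0$, and let $\ell_j$ be the length of the part of $\tilde\gamma$ that separates the winding numbers $j-1$ and $j$. Then $\sum_j\ell_j=\tilde\ell$.

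The set $\{w=1\}$ has area at least $\pi(1-\eta-\delta)\ge\pi(1-a)^2$, by (3.1). Its perimeter $\ell_1+\ell_2$ is therefore at least $2\pi(1-a)$. We apply Lemma 2.2 to each component of the complement of $\tilde\gamma$ on which $w\in\{0,1\}$. Using $\sum_U(\ell_U-2\pi\tau)_+\le(\sum_U\ell_U-2\pi\tau)_+$ and the fact that $\omega(1-\tau)=0$ for $\tau\ge1-a$, we get
$$\int_{\{w\in\{0,1\}\}}Q\le\sigma_{\rm in}(\ell_1+\ell_2)+\sigma_{\rm out}(\ell_0+\ell_1)+2\pi\int_a^\infty(t-1)\,\omega\,dt .$$

On every other component we have $d\le\delta$. By Lemma 2.2, its area is at most $\delta$ times its perimeter. Next, $\sum_{j\ge1}|\{w\ge j\}|\le\sum_{j}\ell_j^2/4\pi\le\pi$. For $j\ge3$ this gives $|\{w\ge j\}|\le\pi/3$, and the isoperimetric inequality then yields $|\{w\ge j\}|\le\ell_j/(2\sqrt3)\le0.29\,\ell_j$. Consequently
$$\int_{\{w\le-1\}}Q\le\delta b^2\Big(\ell_0+2\sum_{j<0}\ell_j\Big),$$
$$\int_{\{w\ge2\}}Q\le\delta(b^2+2\sigma)\Big(\ell_2+2\sum_{j\ge3}\ell_j\Big)+0.29\,\sigma\sum_{j\ge3}\ell_j .$$
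By statement 4 of Lemma 2.3, the total coefficient of each $\ell_j$ in the last three displays is at most $\sigma$. This proves (3.6).

We insert (3.6) and (3.3) into (3.5). The assertion follows since, by statement 1 of Lemma 2.3, $1-2b=\sigma+c$ and $2\int_a^\infty(t-1)\omega\,dt=y-c(1-a^2)-2\sigma$. ∎

To integrate in $k$ we need lower bounds for
$$J(a)=\int_0^\infty c_a\,dk,\qquad\Psi(a)=\int_0^\infty(y_0-y_a)\,dk=\int_0^a2tJ(t)\,dt .$$
We write $s=a^2$ and
$$\varphi_0(s)=\frac{a-\ln(1+a)}{a^2}=\int_0^1\frac{t\,dt}{1+t\sqrt s}.$$
The function $\varphi_0$ is convex and decreasing.

**Lemma 3.2 (Bessel integrals).** *We have $\Psi(a)\ge0.925\,s+0.578\,s^2$. For $s\ge\frac1{16}$ we also have*
$$\Psi(a)\ge-\ln(1-s)-s\big(\varphi_0(s)-0.338\big)+0.0012 .$$

*Proof.* The standard integral representation of $K_1$ gives
$$S(x):=e^{2x}q(x)^2=\Big(\int_0^\infty e^{-t}\sqrt{t^2+2xt}\,dt\Big)^2 .$$
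By the Cauchy–Schwarz inequality, $S(x)$ is the infimum over weights $W>0$ of $\int e^{-t}W\,dt\cdot\int e^{-t}(t^2+2xt)W^{-1}dt$. Hence $S$ is concave. As $S(x)/x\to\pi/2$, we have $S'\ge\pi/2$. The weights $W=t$ and $W=t^{3/4}$ give
$$S(x)\le1+2x,\qquad S(x)\le\frac{3\sqrt2\,\pi}{16}\Big(\frac54+2x\Big).$$

Since $e^{2x}-(1+2x)(1+\frac43x^2)\ge\frac23x^2(1-x)^2$, the first bound yields $q(x)^{-2}\ge1+\frac43x^2$. By [GR, 6.576.4], $\int_0^\infty q^2=\frac{3\pi^2}{32}$ and $\int_0^\infty k^2q^2=\frac{45\pi^2}{512}$. Thus $J(a)\ge\frac{3\pi^2}{32}+\frac{15\pi^2}{128}a^2$, and integration gives the first claim.

Next, with the substitution $u=2(1-a)k$,
$$J(a)-\frac1{2(1-a)}=\int_0^\infty e^{-2(1-a)k}\,\frac{S(k)-S(ak)}{S(ak)}\,dk\ge\frac{\sqrt2}3\int_0^\infty\frac{ue^{-u}\,du}{\frac54(1-a)+au}.$$
By the Cauchy–Schwarz inequality, the last integral is at least
$$\frac{\big(\int_0^\infty ue^{-1.3u}du\big)^2}{\int_0^\infty ue^{-1.6u}\big(\frac54(1-a)+au\big)du}=\frac{1.6^2}{1.25\cdot1.3^4}.$$
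Hence $J(a)\ge\frac1{2(1-a)}+0.338$. This shows that $\Psi(a)+\ln(1-a)+a-0.338a^2$ is nondecreasing. At $a=\frac14$ it is at least $0.06007-0.05881>0.0012$, by the first claim. The second claim follows. ∎

**Proposition 3.3 (Jordan domains).** *Every Jordan domain satisfies*
$$E(A)\ge-P(A)\ln\frac{2e|A|}{P(A)}+10^{-3}P(A)\,\eta(A).$$

*Proof.* By (2.1) we may assume that $P(A)=2\pi$ and $\eta>0$. By Lemma 2.1 we must show that
$$T:=\int_0^\infty\Big(y_0-\frac1\pi Y_k(A)\Big)dk\ \ge\ -\ln(1-\eta)+10^{-3}\eta.\tag{3.7}$$
If $\eta\ge0.58$, we take $\mu=0$ and $a^2=\eta$ in Proposition 3.1. Then $T\ge\Psi(a)$, and (3.7) follows from Lemma 3.2 because $\varphi_0(0.58)<0.337$.

*Step 1: Choice of parameters.* For $\eta<0.58$ we take $\mu(k)=\mu_0\min\{1,9/k^2\}$, with a constant $\mu_0\le\frac1{10}$ chosen in Step 3. Put $\theta(k)=2\mu-\mu^2$ and $\theta_0=2\mu_0-\mu_0^2$. We define $a$ by
$$s=a^2=\frac{\eta(1-\theta_0)}{1-\eta\theta_0},\qquad\text{so that}\qquad\eta-s=\eta\theta_0(1-s),\quad1-s=\frac{1-\eta}{1-\eta\theta_0}.\tag{3.8}$$
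Since $0.81\eta\le s\le\eta$, we have $2a-a^2-\eta\ge\sqrt\eta\,(1.8-2\sqrt\eta)>\mu\sqrt{2\eta}$. So the last condition in (3.1) holds. The other two are checked in Step 3.

Proposition 3.1 gives
$$T\ge\Psi(a)+(\eta-s)J(a)+\eta\int_0^\infty(\theta\sigma_a-\mu^2f_a)\,dk .$$
By Lemma 2.3 we have $\sigma_0-\sigma_a\ge0$, and an integration by parts gives
$$\int_0^\infty(\sigma_0-\sigma_a)\,dk=\tfrac12\Psi(a)+(1-s)J(a)-J(0).$$
We now use $\theta\sigma_a\ge\theta\sigma_0-\theta_0(\sigma_0-\sigma_a)$, $\ \sigma_0=\frac12y_0+\frac12(ky_0)'-c_0$, $\ \int\theta c_0\le\theta_0J(0)$ and $f_a\le f_0$. The terms with $J(a)$ cancel by (3.8), and we obtain
$$T\ge\Big(1-\frac{\eta\theta_0}2\Big)\Psi(a)+\eta G,\qquad G:=\int_0^\infty\Big(\frac\theta2\big(y_0+(ky_0)'\big)-\frac{\mu^2k^2}2y_0\Big)dk.\tag{3.9}$$

*Step 2: Estimate of $G$.* By (2.5), $\int_0^3y_0=\ln3+C_0+\int_3^\infty(1/k-y_0)$, and the last integrand is nonnegative. Hence
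$$\int_0^\infty\theta y_0\ge\theta_0(\ln3+C_0)+\int_3^\infty\frac\theta k\,dk=\theta_0(\ln3+C_0)+\mu_0-\frac{\mu_0^2}4 .$$
Also $\int_0^\infty\theta\,(ky_0)'\ge3\theta_0y_0(3)$. The values $I_1(3)=3.95337$ and $K_1(3)=0.040156$ give $0.9525<3y_0(3)<0.953$, so that $\ln3+C_0+3y_0(3)>2.7077$.

Finally, $ky_0\le\min\{k,0.953\}$ on $(0,3)$ and $ky_0\le1$ on $(3,\infty)$. Thus $\frac12\int_0^\infty\mu^2k^2y_0\le(2.073+2.25)\mu_0^2$. Altogether,
$$G\ge G_*:=3.207\,\mu_0-5.81\,\mu_0^2 .$$

*Step 3: Conclusion.* We use the four intervals $[s_0,s_1]$ listed below. On each of them, Lemma 3.2 gives $\Psi\ge-\ln(1-s)-s\varphi(s)$ with a convex function $\varphi\ge0$. On the first interval we take
$$\varphi(s)=-\frac{\ln(1-s)}s-0.925-0.578\,s,$$
and on the other three we take $\varphi(s)=\big(\varphi_0(s)-0.338-0.0012/s_1\big)_+$.

We insert this in (3.9) and use (3.8) together with $-\ln(1-x)\le x+\frac{x^2}{2(1-x)}$. The result is
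$$\frac{T+\ln(1-\eta)}\eta\ge G_*-Z(s),$$
where
$$Z(s)=\Big(1-\theta_0+\frac{\theta_0s_1}2\Big)\varphi(s)+\frac{\theta_0}2\ln\frac1{1-s}+\theta_0+\frac{\theta_0^2\,s}{2(1-\theta_0)} .$$
The function $Z$ is elementary and convex, so it suffices to evaluate it at the endpoints. In the table, $Z$ is rounded up and $G_*$ is rounded down.

| $[s_0,s_1]$ | $\mu_0$ | range of $\eta$ | $Z(s_0)$ | $Z(s_1)$ | $G_*$ |
|---|---|---|---|---|---|
| $[0,\ 0.1]$ | $0.1$ | $0$ to $0.1206$ | $0.2515$ | $0.2603$ | $0.2626$ |
| $[0.1,\ 0.16]$ | $0.1$ | $0.1206$ to $0.1904$ | $0.2593$ | $0.2527$ | $0.2626$ |
| $[0.16,\ 0.25]$ | $0.08$ | $0.1837$ to $0.2826$ | $0.2162$ | $0.2098$ | $0.2193$ |
| $[0.25,\ 0.5625]$ | $0.06$ | $0.2739$ to $0.5927$ | $0.1699$ | $0.1689$ | $0.1715$ |

The ranges of $\eta=s/(1-\theta_0+\theta_0s)$ cover $(0,0.58)$. In every row $a\le\frac34$ and $\mu_0\sqrt{2\eta}<0.066<\frac1{15}$, so (3.1) holds. Since $G_*-Z\ge10^{-3}$ throughout, (3.7) follows. ∎

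We turn to sets with holes. Small holes can be filled, and the others are handled with the profile of a straight strip.

**Proposition 3.4 (Holes).** *Let $A=\hat A\setminus\bigcup_iO_i$ be indecomposable. Then either $E_2(A)\ge10^{-3}P(A)$, or*
$$E_2(A)\ge E_2(\hat A)+0.03\sum_iP(O_i).$$

*Proof.* We may assume that $E(A)<\infty$. Write $P(\hat A)=2\pi R_0$ and $P(O_i)=2\pi R_i$.

*Step 1: Filling holes.* Since $|\hat A|\le\pi R_0^2$, rearrangement gives $I(O_i,\hat A^c)\ge2\pi|O_i|/R_0$. By (2.3) and Proposition 3.3, filling any family of holes lowers $E_2$ by at least the sum over that family of
$$P(O_i)\Big(-\ln(ex_i)+\Big(\frac\pi{R_0}-1\Big)x_i\Big),\qquad x_i:=\frac{2|O_i|}{P(O_i)}\le R_i .$$
The bracket exceeds $0.03$ in each of the following cases:

- $R_0\le\frac32$;
- $\frac32<R_0\le2$ and $R_i\le0.45$;
- $R_0>2$ and $R_i\le0.27$.

We fill all such holes and call the resulting set $A'$. If $A'=\hat A$, the second alternative holds. Otherwise $R_0>\frac32$, and $A'$ has finitely many holes $O_1,\dots,O_n$ with $n\ge1$. It remains to prove that $E_2(A')\ge10^{-3}P(A')$.

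*Step 2: The remaining holes.* Let $d$ be the distance to the union of the $n+1$ boundary curves. In (2.4) we take
$$v=1-e^{-k/2}\cosh\big(k(\tfrac12-d)_+\big)\ \text{ in }A',\qquad v=\tfrac12(1-e^{-k})e^{-kd}\ \text{ outside }A'.$$
Then $k^{-2}|\nabla v|^2+(v-\chi_{A'})^2-e^{-k}\chi_{A'}$ equals $\omega_-(d)$ in $A'$ and $\omega_+(d)$ outside, where
$$\omega_-(\tau)=e^{-k}\big(\cosh(k(1-2\tau)_+)-1\big),\qquad\omega_+(\tau)=\tfrac12(1-e^{-k})^2e^{-2k\tau}.$$
Both functions are nonnegative, so we may apply Lemma 2.2 to each curve separately and add the results. This gives
$$Y_k(A')-e^{-k}|A'|\le P(A')\Big(\frac{1-e^{-k}}{2k}-\frac{e^{-k}}2\Big)+2\pi\int_0^\infty\Big((1-n)\,\tau\,(\omega_+-\omega_-)+\sum_{i=1}^n(\tau-R_i)_+\,\omega_+\Big)d\tau .$$

We have
$$2\int_0^\infty\omega_-\,dk=\frac1{2\tau(1-\tau)}-2\quad(\tau<\tfrac12),\qquad2\int_0^\infty\omega_+\,dk=\frac1{2\tau}-\frac2{2\tau+1}+\frac1{2\tau+2}.$$
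Integrating in $k$ and using Lemma 2.1, we obtain with $\beta=\ln8-2>0.0794$ that
$$\frac{E_2(A')}{2\pi}\ge\beta\sum_{i=0}^nR_i+\frac{n-1}4-\sum_{i=1}^n\Theta(R_i),$$
where
$$\Theta(R)=\tfrac12\Big(R\ln R-(2R+1)\ln(R+\tfrac12)+(R+1)\ln(R+1)\Big).$$
The function $\Theta$ is decreasing, with $\Theta(0.45)<0.1385$ and $\Theta(0.27)<0.1763$. Thus $\Theta(R_i)<\frac14$ for all $i\ge1$. In both remaining cases we also have $\Theta(R_1)\le0.98\,\beta(R_0+R_1)$. Hence $E_2(A')\ge0.02\,\beta P(A')\ge10^{-3}P(A')$. ∎

*Proof of Theorem 1.1.* For a Jordan domain and $x=2|A|/P(A)$, Proposition 3.3 reads
$$E_2(A)\ge P(A)\big(x-1-\ln x+10^{-3}\eta(A)\big).\tag{3.10}$$
By Proposition 3.4 and (2.2), it follows that $E_2(A)\ge0$ for every set $A$. If $A$ is nonempty, equality forces a single component without holes and with $x=1$, $\eta=0$, that is, a unit disk. Applying this to $A/x$ and using (2.1) gives (1.3) and its equality case. Statements 1–3 follow, since $E_h(B_1)=\pi(h-2)$. ∎

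The same estimates give the stability statement needed below.

**Lemma 3.5 (Stability).** *Let $\alpha>0$ be small, and let $A$ be nonempty and indecomposable with $E_2(A)\le\alpha|A|$. Then $\sum_iP(O_i)\le C\alpha$. Moreover, for some point $x_A$, the curve $\partial\hat A$ lies within distance $C\sqrt\alpha$ of $\partial B_1(x_A)$, and $|A\triangle B_1(x_A)|\le C\sqrt\alpha$.*

*Proof.* By (1.3), the ratio $x=2|A|/P(A)$ satisfies $x-1-\ln x\le\alpha x/2$. Hence $|A|\le P(A)$ and $E_2(A)\le\alpha P(A)$. The second alternative of Proposition 3.4 must therefore hold. Together with (3.10) it gives
$$\frac{\sum_iP(O_i)}{P(\hat A)}+(\hat x-1)^2+\eta(\hat A)\le C\alpha,\qquad\hat x=\frac{2|\hat A|}{P(\hat A)}.$$
Since $P(\hat A)=2\pi\hat x/(1-\eta(\hat A))$, the claim follows from (3.2). ∎

## 4. The bubble lattice

Let $\vartheta(t)=\sum_{z\in\Lambda\setminus\{0\}}e^{-t|z|^2}$. We use the following special case of the main theorem of [OA].

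**Theorem 4.1 ([OA]).** *Let $X\subset\mathbb R^2$ be a periodic point set of density $\nu>0$, and let $t>0$. Then the average over $x\in X$ of $\sum_{x'\in X\setminus\{x\}}e^{-t|x-x'|^2}$ is at least $\vartheta(t/\nu)$.*

Uniqueness of the optimal configuration is studied in [FP]. In Step 4 below we derive the form of rigidity that we need directly from Theorem 4.1.

*Proof of Theorem 1.2.* We omit the index $n$ where possible. Put $\ell=\varrho^{1/2}L$, so that $\ell\to\infty$ and $\varrho|\Omega_n|=\ell^2|\Omega|$. By the definition of $\varrho$,
$$\frac{\pi^2}2\,\zeta\varrho^{3/2}=\frac{2\pi}5\,\alpha .$$

*Step 1: Upper bound.* Place a unit disk at every point $x\in\varrho^{-1/2}\Lambda$ with $B_2(x)\subset\Omega_n$. Each disk has energy $-\pi\alpha$. Two disks with centers $x,x'$ have interaction $(1+o(1))\pi^2|x-x'|^{-3}$. By (2.2), the total energy is at most the right-hand side of (1.4).

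*Step 2: Reduction to points.* Let $A\subset\Omega_n$ have negative energy, and discard all its components with $E_h(A_j)>0$. By Lemma 3.5, the remaining components are close to unit disks, so there are finitely many. Among all their subfamilies choose one of least energy. Let $A^*\subset A$ be its union and let $X$ be the set of its centers $x_{A_j}$. Then $E_h(A^*)\le E_h(A)$, and $X\subset\Omega_n$ by convexity. If $A$ is a minimizer, we may take $A^*=A$.

Removing a component of $A^*$ does not lower the energy. Since $E_2\ge0$, this gives
$$\sum_{i\ne j}I(A_i,A_j)\le-E_h(A_j)\le\alpha|A_j|\le C\alpha .$$
Hence distinct centers have distance at least $c\alpha^{-1/3}$. Together with Lemma 3.5 this proves statement 3.

The rescaled set $\mathcal Z=\varrho^{1/2}X\subset\ell\Omega$ is thus uniformly separated. From (2.2), $E_2\ge0$ and Lemma 3.5 we get
$$\frac{E_h(A)}{\pi\alpha\ell^2}\ge\frac1{\ell^2}\Big(-\#\mathcal Z+\frac2{5\zeta}\sum_{z\ne z'\in\mathcal Z}|z-z'|^{-3}\Big)-o(1).\tag{4.1}$$

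*Step 3: Lower bound.* Along a subsequence, the measures $\ell^{-2}\sum_{z\in\mathcal Z}\delta_{z/\ell}$ converge weakly to a bounded density $\nu$ on $\Omega$. Fix a square grid with cells $Q_i$, and let $\nu_i$ be the mean of $\nu$ on $Q_i$. Repeat $\mathcal Z\cap\ell Q_i$ periodically, leaving gaps of width one between the copies. By separation, the Gaussian interaction of one copy with all the others is $O(\ell)$. Theorem 4.1 therefore gives
$$\liminf_{n\to\infty}\ \ell^{-2}\sum_{z\ne z'}e^{-t|z-z'|^2}\ge\sum_i|Q_i|\,\nu_i\,\vartheta(t/\nu_i).\tag{4.2}$$

We integrate using $r^{-3}=\frac2{\sqrt\pi}\int_0^\infty t^{1/2}e^{-tr^2}dt$, apply Fatou's lemma, and refine the grid. This shows that the lower limit of the right-hand side of (4.1) is at least
$$\int_\Omega\Big(-\nu+\frac25\nu^{5/2}\Big)\ge-\frac35|\Omega|,$$
with equality only if $\nu\equiv1$. Together with Step 1 this proves (1.4).

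If $A_n$ has the asymptotics (1.4), then $\nu\equiv1$. This gives the asserted number and the equidistribution of the centers. It also gives
$$\frac1{\#\mathcal Z}\sum_{z\ne z'}|z-z'|^{-3}\to\zeta.\tag{4.3}$$

To bound the discarded area, apply (1.4) with $(1+\tau)\alpha$ in place of $\alpha$ to $E_{h-\tau\alpha}(A)=E_h(A)-\tau\alpha|A|$. Letting $n\to\infty$ and then $\tau\to0$, we find $|A|\le(\pi+o(1))\varrho|\Omega_n|$. Since $|A^*|=(\pi+o(1))\#X$, it follows that $|A\setminus A^*|=o(\#X)$. Lemma 3.5 now gives the claim on the symmetric difference.

*Step 4: Local structure.* Let $\lambda_n=\frac1{\#\mathcal Z}\sum_{z\ne z'}\delta_{|z-z'|}$. By separation, these measures vanish near $0$ and satisfy $\lambda_n([0,r])\le Cr^2$. Let $\lambda$ be a vague limit point. By (4.2) with $\nu\equiv1$ and by (4.3),
$$\int e^{-tr^2}d\lambda\ge\vartheta(t)\quad\text{for all }t>0,\qquad\int r^{-3}d\lambda=\zeta .$$
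Integrating the first relation in $t$ as in Step 3 shows that it is an equality for every $t$. By uniqueness of the Laplace transform, $\lambda=\sum_{z\in\Lambda\setminus\{0\}}\delta_{|z|}$.

Let $d_0$ be the lattice spacing of $\Lambda$, and let $\tau'>0$ be small. Only $o(\#\mathcal Z)$ pairs of points have distance less than $d_0-\tau'$. A point at distance more than $2d_0$ from all such pairs has at most six neighbors within distance $d_0+\tau'$. The average number of such neighbors tends to six. Therefore all but $o(\#\mathcal Z)$ points have exactly six neighbors within distance $d_0+\tau'$, and none within distance $d_0-\tau'$. By separation, for any fixed $R'$, all but $o(\#\mathcal Z)$ points are centers of balls of radius $R'$ that contain only points with this property.

A set with minimal distance $d_0$, in which every point has six neighbors at distance $d_0$, is congruent to $\Lambda$. By compactness, the required closeness in $B_R$ follows once $\tau'$ is small and $R'$ is large. ∎

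## 5. Sharp interface limit

**Proposition 5.1 (Limit energy).** *Let $\mathcal F(A)=2R_s\,E_{HR_s}(A/R_s)$.*

1. *If $\limsup_{\varepsilon\to0}F_{\varepsilon,H}[m_\varepsilon]<\infty$, then there is $A\subset\Omega$ such that, along a subsequence, $m_\varepsilon\to(1-2\chi_A)e_3$ in $L^1(\Omega)$ and $\int|\nabla m_{\varepsilon,3}|\to2P(A)$. Along this subsequence, $\liminf F_{\varepsilon,H}[m_\varepsilon]\ge\mathcal F(A)$.*
2. *If $A$ is a finite union of disks with disjoint closures contained in $\Omega$, then there are admissible $m_\varepsilon$ with $\limsup F_{\varepsilon,H}[m_\varepsilon]\le\mathcal F(A)$.*

*Proof.* Write $u=m_3$, and $u=\tanh\psi$ where $|u|<1$. Put $\rho=\varepsilon|\nabla\psi|$ and
$$\mathcal V=\int|\nabla u|,\qquad\mathcal X=\frac1{2\varepsilon}\int(1-u^2)(\rho-1)^2 .$$
Since $|\nabla m|^2\ge|\nabla u|^2/(1-u^2)$, the first term in (1.1) is at least $|\ln\varepsilon|(\mathcal V+\mathcal X)$. Let $\mathcal N(r,r')$ be the part of the nonlocal term $\frac18\iint$ with $r<|x-y|<r'$.

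*Step 1: Compactness.* The translation estimates in $H^1$ and $BV$ give, as in [KMN, BK],
$$\mathcal N(0,\varepsilon)\le\mathcal V+\mathcal X,\qquad\mathcal N(r,r')\le\mathcal V\ln\frac{r'}r,\qquad\mathcal N(\delta,\infty)\le\frac\pi\delta\|1-u\|_{L^2}^2 .$$
Hence, for $\varepsilon<\delta<1$,
$$F_{\varepsilon,H}[m]\ge(|\ln\varepsilon|-1)\mathcal X+(|\ln\delta|-1)\mathcal V-\mathcal N(\delta,\infty).\tag{5.1}$$
It follows that $\mathcal V$ is bounded, $\mathcal X\to0$ and $\int(1-u^2)\to0$. Along a subsequence, $m\to(1-2\chi_A)e_3$ and $\mathcal N(\delta,\infty)\to2N_\delta(A)$. Since $N_\delta(A)/|\ln\delta|\to P(A)$ as $\delta\to0$, (5.1) gives $\limsup\mathcal V\le2P(A)$. By lower semicontinuity, $\mathcal V\to2P(A)$.

*Step 2: The wall core.* For the straight wall $u=\tanh(x_1/\varepsilon)$, the value of $\mathcal N(0,K\varepsilon)$ per unit length is
$$W(K)=\frac12\int_{|z|<K}\frac{z_1\coth z_1-1}{|z|^3}\,dz=2\ln K+2\Big(\gamma_E+\ln\frac2\pi-1\Big)+o(1)\qquad(K\to\infty).$$
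Here we used $\int_0^T(t\coth t-1)t^{-2}dt=\ln(T/\pi)+\gamma_E+o(1)$, which follows from the partial fraction expansion of $\coth$. We claim that
$$\limsup_{\varepsilon\to0}\mathcal N(0,K\varepsilon)\le P(A)\,W(K).\tag{5.2}$$

Restrict $u$ to a line and put $d\nu(p)=\operatorname{sech}^2p\,dp$. Then $(u(s)-u(t))^2$ is twice the $\nu\otimes\nu$-measure of the pairs $p<p'$ that lie between $\psi(s)$ and $\psi(t)$. For such a pair, $s$ and $t$ are separated by a transition interval. By this we mean an interval on which $p<\psi<p'$ and whose endpoint values are $p$ and $p'$.

Let $j(x)=x-1-\ln x$ for $x\le1$ and $j(x)=0$ for $x\ge1$. For a transition interval $\mathcal I$, the integral of $(t-s)^{-2}$ over the pairs $s<t<s+K\varepsilon$ that it separates equals $j(|\mathcal I|/K\varepsilon)$. The function $j$ is convex and nonincreasing, and $\int_{\mathcal I}|\psi'|\ge p'-p$. Jensen's inequality therefore gives
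$$j\Big(\frac{|\mathcal I|}{K\varepsilon}\Big)\le\frac1{p'-p}\int_{\mathcal I}j\Big(\frac{p'-p}{K\varepsilon|\psi'|}\Big)|\psi'|\,ds .$$
Summing over the transition intervals and integrating over all lines, we get $\mathcal N(0,K\varepsilon)\le\int|\nabla\psi|\,\Xi(\psi,\rho)\,dx$, where
$$\Xi(t,\rho)=\frac12\int_0^\pi|\cos\theta|\iint_{p<t<p'}j\Big(\frac{p'-p}{K\rho|\cos\theta|}\Big)\frac{d\nu(p)\,d\nu(p')}{p'-p}\,d\theta .$$
For the straight wall each step is an equality, so $\int\Xi(t,1)\,dt=W(K)$.

For $t\ge0$ we have $\operatorname{sech}^2p'\le4e^{-2t}e^{-2(p'-t)}$, and the singularities of the integrand are integrable. Also $j(x/\rho)\le j(x)+(\rho-1)_+$. By symmetry in $t$, it follows that
$$\Xi(t,1)\le C_K\operatorname{sech}^2t,\qquad\Xi(t,\rho)\le\Xi(t,1)+C(\rho-1)_+\operatorname{sech}^2t .$$
The last term contributes at most $C\sqrt{(\mathcal V+\mathcal X)\mathcal X}$, which tends to zero.

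By the coarea formula, the main term equals $\int\Xi(t,1)P_\varepsilon(t)\,dt$, where $P_\varepsilon(t)=P(\{u<\tanh t\})$. We have $\liminf P_\varepsilon(t)\ge P(A)$ for every $t$, and $\int P_\varepsilon\,d\nu=\mathcal V\to2P(A)$. Hence $P_\varepsilon\to P(A)$ in $L^1(\nu)$, and (5.2) follows.

*Step 3: Lower bound.* We split the nonlocal term at the distances $K\varepsilon$ and $\delta$. Steps 1 and 2 give
$$\liminf F_{\varepsilon,H}[m_\varepsilon]\ge2P(A)\ln\frac K\delta-2N_\delta(A)-P(A)W(K)+2H|A| .$$
As $\delta\to0$ and $K\to\infty$, the right-hand side tends to $2\big(E(A)+P(A)\ln R_s+H|A|\big)$. By (2.1), this equals $\mathcal F(A)$.

*Step 4: Upper bound.* We use the truncated profile of [KMN],
$$\xi_\varepsilon(t)=\sin\Big(\frac\pi2\,\frac{\arcsin\tanh(t/\varepsilon)}{\arcsin\tanh(\varepsilon^{-1/2})}\Big)\quad\text{for }|t|<\sqrt\varepsilon,$$
with $\xi_\varepsilon(t)=\operatorname{sign}t$ otherwise. Let $u=\xi_\varepsilon(d)$, where $d$ is the signed distance to $\partial A$, positive outside $A$, and let $m=(\sqrt{1-u^2},0,u)$.

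The first term in (1.1) is then $2P(A)|\ln\varepsilon|+o(1)$. Rescaling by $\varepsilon$ and applying Fatou's lemma gives $\liminf\mathcal N(0,K\varepsilon)\ge P(A)W(K)$. Since $\|u-(1-2\chi_A)\|_{L^1}\le C\varepsilon$, we also have $\mathcal N(K\varepsilon,\infty)\ge2N_{K\varepsilon}(A)-C/K$. Letting $\varepsilon\to0$ and then $K\to\infty$ proves statement 2. ∎

*Proof of Theorem 1.3.* Minimizers exist by the direct method, since the nonlocal term is of lower order than the exchange term.

Let $H>H_s$, and suppose that $m_\varepsilon\not\equiv e_3$ and $F_{\varepsilon,H}[m_\varepsilon]\le0$ along a sequence $\varepsilon\to0$. By Proposition 5.1 and Theorem 1.1, the limit set is empty, so $\mathcal V\to0$. Now (5.1) with $\delta=e^{-2}$ and the Sobolev inequality $\|1-u\|_{L^2}\le C\mathcal V$ give $F_{\varepsilon,H}[m_\varepsilon]\ge\mathcal V-C\mathcal V^2>0$. This contradiction proves statement 1.

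Statement 2 follows from Proposition 5.1 applied to a disk of radius $R_s$, whose limit energy is $2\pi R_s(HR_s-2)<0$.

For statement 3, the upper bound follows from Proposition 5.1 applied to the configuration of Step 1 in Section 4, scaled by $R_s$. The lower bound follows from Proposition 5.1 and (1.4). The limit sets of minimizers therefore have the asymptotic energy (1.4), and statement 2 of Theorem 1.2 applies to them. ∎
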